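# The M-triangle of generalised non-crossing partitions for the affine and elliptic types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-crossing partitions of an affine or elliptic root system form an infinite poset, but its chains can be counted modulo symmetries. We determine all rank-selected chain numbers, and hence the Narayana numbers, zeta polynomials and M-triangles, for all simply-laced affine types and for the elliptic types $D_4^{(1,1)},E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$. In each of the two classes the answer is one explicit formula, and the proof needs no machine computation. The tool is a lantern relation among Serre functors, which yields a first-order differential equation for the chain enumerator. We also compute the face numbers of the generalised cluster complexes. The face-number form of the $F=M$ identity holds in the affine types, and it acquires an explicit correction term in the elliptic types.

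## 1. Introduction

Let $NC^m(\Phi)$ be Armstrong's poset [1] of $m$-divisible non-crossing partitions of a finite root system $\Phi$. Krattenthaler [14] computed its M-triangle for $E_7$ and $E_8$ by first determining the decomposition numbers of these groups. This verified the $F=M$ Conjecture for these types and revealed a reciprocity under $m\mapsto-m$. Tzanaki [24] then proved the conjecture uniformly, and Krattenthaler and Müller [15] found the remaining decomposition numbers.

The next root systems are the affine and the elliptic ones. Their non-crossing partitions are the subcategories generated by exceptional sequences on a weighted projective line; see [10, 11] for the affine types and [2, 3] for the elliptic types. Several counts modulo symmetry are known.

- Maximal chains were counted by Otani, Shiraishi and Takahashi [20] in the affine types. In the elliptic types they were counted by Hertling and Roucairol [9], as the degree of a Lyashko–Looijenga map, and by Takahashi and Zhang [22].
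- Clusters, for $m=1$, were counted by Kaufman and Greenberg [13].
- Type $\widetilde A$ is close to the annular enumeration of [19], and McCammond [17] records the rank numbers of $\widetilde E_8$.

To our knowledge, no formula covering the rank numbers of the types $\widetilde E$ was known, and neither the rank numbers nor the zeta polynomial was known in any elliptic type.

The purpose of this paper is to compute the complete chain enumerator in all these types (Theorems 5 and 6). Two special cases show the shape of the answer. In affine type the M-triangle has only three terms,
$$\chi\,M^m(x,y)=m\,F(xy,y)-m\,F(xy,1)+m^2F(1,y),$$
where $F$ is an explicit product. In elliptic type the analogue of the Fuß–Catalan number is
$$(m+1)\prod_{w}\frac{m+w}{w}\cdot\Bigl(\frac{m^2}{2}\sum_w\frac1{w(m+w)}-1\Bigr),$$
where $w$ runs through $n-2$ rational numbers which play the role of the degrees divided by the Coxeter number. We do not treat the non-simply-laced types, nor the finer numbers in which the type of every factor is prescribed.

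Section 2 contains the definitions. Section 3 derives the differential equation, and Section 4 evaluates the one term in it which is not given recursively. We solve the equation for the affine types in Section 5 and for the elliptic types in Section 6. Section 7 concerns the cluster complexes.

## 2. Non-crossing partitions of affine and elliptic type

Let $\mathbb X$ be a weighted projective line over $\mathbb C$ with weights $\mathbf p=(p_1,\dots,p_r)$, $p_j\ge1$. Put $\mathcal D=\mathcal D(\mathbf p)=D^b(\operatorname{coh}\mathbb X)$ and
$$n=2+\sum_j(p_j-1),\qquad \chi=2-\sum_j\Bigl(1-\frac1{p_j}\Bigr).$$
We assume $\chi\ge0$.

- The **affine** case $\chi>0$ comprises the weights $(p_1,p_2)$, $(2,2,k)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. These give the types $\widetilde A,\widetilde D,\widetilde E_6,\widetilde E_7,\widetilde E_8$.
- The **elliptic** case $\chi=0$ comprises $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. These give $D_4^{(1,1)},E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$. Here $\bar p$ denotes the largest weight.

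Let $S=\tau[1]$ be the Serre functor and $\sigma$ the twist by an ordinary point. Then $\tau^N=\sigma^{-N\chi}$ whenever all weights divide $N$. We write $\mathcal A^\perp=\{X:\operatorname{Hom}^*(\mathcal A,X)=0\}$, and ${}^\perp\mathcal A$ dually. A category is **finite** if it is the derived category of a Dynkin quiver, possibly disconnected or empty. Finally, $\mathbf p-k\mathbf e_j$ denotes $\mathbf p$ with $p_j$ lowered by $k$.

We use the following standard facts [6, 7, 16, 18].

**(F1)** Every exceptional sequence extends to one of length $n$, and these generate $\mathcal D$. Every indecomposable object is a shift of a bundle or of a torsion sheaf, and $\sigma$ fixes all torsion sheaves. The exceptional torsion sheaves are the $p_j$ indecomposables of length $k$ in the $j$-th tube, for $1\le k<p_j$.

**(F2)** Let $\mathcal Q$ be generated by $p_j-p_j'$ simple sheaves in the $j$-th tube, for each $j$, where $1\le p_j'\le p_j$. Then $\mathcal Q^\perp\cong\mathcal D(\mathbf p')$, compatibly with ranks and with $\sigma$. If $E$ is exceptional of length $k$ in the $j$-th tube, then $E^\perp$ is the product of such a category $\mathcal D(\mathbf p-k\mathbf e_j)$ and a category of torsion objects of type $A_{k-1}$.

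**(F3)** In the affine case, $\mathcal D$ is the derived category of an extended Dynkin quiver. The indecomposable bundles are exceptional, form $n$ orbits under $\tau$, and have finite perpendicular categories. In particular, they form $n/\chi$ orbits under $\sigma$.

**(F4)** In the elliptic case there is an exact sequence $1\to K\to\operatorname{Aut}\mathcal D\to B_3\to1$ with $K$ finite. The shift maps to $(b_1b_2)^3$ and $\sigma$ to $b_1^{\bar p}$, where $b_1,b_2$ are the standard generators. The group acts on slopes through $PSL_2(\mathbb Z)$, and it can move any exceptional object to a torsion sheaf.

Let $NC(\mathbf p)$ be the poset of thick subcategories generated by exceptional sequences, ranked by the length of the sequence. A **decomposition** is a tuple $(\mathcal A_1,\dots,\mathcal A_a)$ of elements of $NC(\mathbf p)$ which generate $\mathcal D$ and satisfy $\mathcal A_i\subseteq\mathcal A_k^\perp$ for $i<k$. It corresponds to a minimal factorisation $c=w_1\cdots w_a$ of a Coxeter element, or to a multichain. For $a=m+1$ these are the elements of $NC^m$. A decomposition is **finite** if all its factors are finite, and **trivial** if one factor is $\mathcal D$.

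Let $\Gamma=\langle\sigma\rangle\times\langle[1]\rangle$ in the affine case and $\Gamma=\operatorname{Aut}\mathcal D$ in the elliptic case. The group $G=\Gamma/\langle[1]\rangle$ acts on decompositions.

**Lemma 1.** *(1) Let $\mathcal A\ne\mathcal D$ be an element of $NC(\mathbf p)$ which is not finite. After applying an element of $\Gamma$, the categories ${}^\perp\mathcal A$ and $\mathcal A^\perp$ consist of torsion objects, and $\mathcal A=\mathcal Q^\perp\times\mathcal B$ with $\mathcal Q$ as in (F2) and $\mathcal B\subseteq\mathcal Q\cap\tau\mathcal Q$.*

*(2) The finite decompositions with $a$ factors have finite stabilisers and form finitely many $G$-orbits. Every other non-trivial decomposition has a virtually infinite cyclic stabiliser.*

*Proof.* (1) Write ${}^\perp\mathcal A=\langle E_1,\dots,E_l\rangle$. By (F3) or (F4) we may assume that $E_l$ is torsion. By (F2), $E_l^\perp$ is the product of an affine category and a torsion category. Hence $E_{l-1}$ is torsion too, since otherwise $\mathcal A$ would be finite by (F3).

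Continuing in this way gives $\mathcal A=\mathcal Q^\perp\times\mathcal B$. Also $\mathcal A^\perp=S({}^\perp\mathcal A)$ is torsion. Since $\mathcal B$ is orthogonal to $\mathcal Q^\perp$ on both sides, it lies in ${}^\perp(\mathcal Q^\perp)\cap(\mathcal Q^\perp)^\perp=\mathcal Q\cap\tau\mathcal Q$.

(2) The stabiliser of a finite decomposition permutes a finite generating set of $K_0(\mathcal D)$ up to sign, so it is finite. A finite decomposition can be refined to a complete exceptional sequence. Such sequences form finitely many orbits, by induction on $n$ and (F2)–(F4) applied to the last term. By (1), any other non-trivial decomposition is conjugate to one which is fixed by $\sigma$ and whose stabiliser preserves the torsion objects. □

In the affine case we give each orbit of finite decompositions the **weight** $1$. In the elliptic case we weigh an orbit by the Euler characteristic of its stabiliser, divided by the absolute value $1/(6|K|)$ of the Euler characteristic of $G$. Thus a finite decomposition $o$ has weight $6|K|/|G_o|$, a trivial one has weight $-1$, and all others have weight $0$.

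The **chain enumerator** is
$$Z_{\mathbf p}(x_1,\dots,x_a)=\sum_{\text{orbits}}\text{weight}\cdot x_1^{\operatorname{rk}\mathcal A_1}\cdots x_a^{\operatorname{rk}\mathcal A_a}.$$
Let $Y_{\mathbf p}$ be the contribution of the finite decompositions. Then $Z_{\mathbf p}=Y_{\mathbf p}$ in the affine case, and $Z_{\mathbf p}=Y_{\mathbf p}-\sum_i x_i^n$ in the elliptic case. Mutation of adjacent factors shows that both are symmetric functions of degree $n$. For a finite category, $Z$ denotes the plain enumerator of its decompositions.

Put $\kappa=1$ in the affine case and $\kappa=6/\bar p$ in the elliptic case. In the elliptic case $\langle\sigma\rangle$ has index $\bar p|K|$ in the stabiliser of the slope $\infty$. This gives the following rule, which holds trivially in the affine case.

**(W)** Suppose that a $G$-set with finite stabilisers comes with a distinguished slope for each element, chosen equivariantly. Then its total weight is $\kappa$ times the number of $\sigma$-orbits of elements of slope $\infty$.

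For a symmetric function $f$, let $f[m_1\cdot x_1+\dots+m_b\cdot x_b]$ be its value when $x_i$ is repeated $m_i$ times. This is polynomial in the $m_i$, which may therefore be negative. For a finite root system, [14, (2.2) and (3.1)] can be written as
$$M^m(x,y)=Z[\,1\cdot xy+m\cdot1+(-m)\cdot y\,].\tag{2.1}$$
This identity expresses the Möbius function by alternating counts of chains, and we take it as the definition of the **M-triangle** in our types. The reciprocity $y^nM^{-m}(xy,1/y)=M^m(x,y)$ of [14, Sec. 9] then follows from the symmetry and homogeneity of $Z$.

## 3. How to compute the chain enumerator

For a symmetric function $f$, let $\delta f$ be the coefficient of $t$ in $f(x_1,\dots,x_a,t)$, and put
$$\nabla f=\sum_{i=1}^a\frac{\partial f}{\partial x_i}.$$

**Lemma 2.** *Let $f$ be a symmetric function without constant term, and let $B_a=\nabla f$ in $a$ variables. Then*
$$f(x_1,\dots,x_a)=\sum_{i=1}^a\int_{x_{i+1}}^{x_i}B_i(x_1-s,\dots,x_i-s)\,ds,\qquad x_{a+1}=0.$$

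*Proof.* Let $f_i(s)=f(x_1-s,\dots,x_i-s)$. The $i$-th integral is $f_i(x_{i+1})-f_i(x_i)$. Since $f_i(x_i)=f_{i-1}(x_i)$, the sum telescopes. □

We need two auxiliary polynomials. Consider the decompositions whose $i$-th factor is $\mathcal Q^\perp\times\mathcal B$ as in Lemma 1(1), with all other factors torsion. We include the trivial one, for which $\mathcal Q=0$. Writing $n'=\operatorname{rk}\mathcal Q^\perp$, define
$$U_i=\sum n'\,x_i^{-1}\prod_kx_k^{\operatorname{rk}\mathcal A_k},\qquad U=\sum_{i=1}^aU_i,$$
where the first sum is over these decompositions. Furthermore, let
$$V=\sum_j\sum_{k=1}^{p_j-1}p_j\,Z_{A_{k-1}}\cdot\chi(\mathbf p-k\mathbf e_j)\,Z_{\mathbf p-k\mathbf e_j}.$$
All weight sequences $\mathbf p-k\mathbf e_j$ occurring here are affine.

**Proposition 3.** *In the affine case,*
$$\nabla Z_{\mathbf p}=(a-1)\,\delta Z_{\mathbf p}\qquad\text{and}\qquad\chi\,\delta Z_{\mathbf p}=U+V.\tag{3.1}$$
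*In the elliptic case,*
$$\nabla Z_{\mathbf p}=(a-1)\,\delta Z_{\mathbf p}-(U+V).\tag{3.2}$$

*Proof.* We let a marked exceptional object travel once around each factor, and compare the result with one trip around all of them.

**Step 1: flux.** For $0\le i\le a$, let $\Omega_i$ be the set of finite decompositions
$$(\mathcal A_1,\dots,\mathcal A_i,E,\mathcal A_{i+1},\dots,\mathcal A_a),$$
where $E$ is an exceptional object, *not* taken up to shift. The group $\Gamma$ acts on $\Omega_i$ with finite stabilisers and finitely many orbits. Let $\operatorname{wt}(o)$ be the weight of the underlying decomposition, multiplied by $\prod_k x_k^{\operatorname{rk}\mathcal A_k}$. The sum of $\operatorname{wt}$ over $\Omega_i/\Gamma$ is $\delta Y$, where $Y=Y_{\mathbf p}$.

Fix a homomorphism $\rho:\Gamma\to\mathbb Q$, and put $\rho_1=\rho([1])$ and $\rho_2=\rho(\sigma)$. Since the stabilisers are finite, we can choose functions $\ell:\Omega_i\to\mathbb Q$ with $\ell(go)=\ell(o)+\rho(g)$. For an equivariant bijection $\pi:\Omega_i\to\Omega_k$ preserving $\operatorname{wt}$, put
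$$\operatorname{fl}(\pi)=\sum_{o\in\Omega_i/\Gamma}\operatorname{wt}(o)\bigl(\ell(\pi o)-\ell(o)\bigr).$$
This is additive under composition. If $i=k$ and $\pi^No=g_o\,o$ for all $o$, then
$$\operatorname{fl}(\pi)=\sum_o\operatorname{wt}(o)\,\frac{\rho(g_o)}N.$$
We call $\rho(g_o)/N$ the *speed* of $\pi$ at $o$.

**Step 2: the lantern relation.** We use mutations and their relation to Serre functors [4]. There are two bijections $\alpha_i,\beta_i:\Omega_i\to\Omega_{i-1}$. The map $\alpha_i$ keeps $\mathcal A_i$ and mutates $E$ to the left. The map $\beta_i$ keeps $E$ and mutates $\mathcal A_i$ to the right.

Let $\mathcal C=\langle\mathcal A_i,E\rangle$. The left mutation of $E$ is $S_{\mathcal C}E$. Indeed, both objects generate $\mathcal A_i^\perp\cap\mathcal C$, and both receive a non-zero map of degree $0$ from $E$. Hence $\pi_i=\beta_i^{-1}\alpha_i$ applies $S_{\mathcal C}$ to the pair $(\mathcal A_i,E)$ and fixes the other factors.

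For the same reason, $\alpha=\alpha_1\cdots\alpha_a$ sends $(\mathcal A_\bullet,E)$ to $(SE,\mathcal A_\bullet)$. Let $\beta=\beta_1\cdots\beta_a$, and let $\mathsf L_E$ denote left mutation through $E$. Then
$$\beta^{-1}\alpha(\mathcal A_\bullet,E)=(\mathsf L_{SE}\mathcal A_\bullet,SE)=S(\mathsf L_ES^{-1}\mathcal A_\bullet,E).$$
On $E^\perp$ we have $\mathsf L_ES^{-1}=S_{E^\perp}^{-1}$. So $\beta^{-1}\alpha=S\gamma^{-1}$, where $\gamma$ fixes $E$ and applies $S_{E^\perp}$ to all $\mathcal A_k$. By additivity,
$$\sum_{i=1}^a\operatorname{fl}(\pi_i)=\operatorname{fl}(S)-\operatorname{fl}(\gamma).\tag{3.3}$$

**Step 3: the speeds.** The speed of $S$ is $\rho_1-\chi\rho_2$. Hence $\operatorname{fl}(S)=(\rho_1-\chi\rho_2)\,\delta Y$.

Consider $\gamma$. If $E^\perp$ is finite, the speed is $0$. Otherwise we may take $E$ to be torsion, with $E^\perp$ as in (F2). Put $\chi'=\chi(\mathbf p-k\mathbf e_j)$. For suitable $N$, the functor $S_{E^\perp}^N$ acts on subcategories as $\sigma^{-N\chi'}$. Since $\sigma$ fixes $E$, the speed is $-\chi'\rho_2$. By (W),
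$$\operatorname{fl}(\gamma)=-\kappa\rho_2V.$$

Consider $\pi_i$, and suppose first that $\mathcal C$ is finite. Let $E$ lie in a component of $\mathcal C$ with Coxeter number $h$. There we have $S_{\mathcal C}^{2h}=[2h-4]$, so the speed is $(1-2/h)\rho_1$. A component of rank $l$ has $lh/2$ exceptional objects up to shift. Thus the terms $2/h$ add up to $\operatorname{rk}\mathcal C$ as $E$ varies in $\mathcal C$. Summed over all finite decompositions with $i$-th factor $\mathcal C$, they give $\partial Y/\partial x_i$.

Now suppose that $\mathcal C$ is not finite. In the elliptic case $\mathcal C\ne\mathcal D$, because $E^\perp$ is never finite there. By Lemma 1 we may assume that $\mathcal C=\mathcal Q^\perp\times\mathcal B$ and that the other factors are torsion. Here $\mathcal Q^\perp$ is affine, with invariants $n'$ and $\chi'$, say.

The factor $\mathcal A_i$ is finite exactly when $E$ is a shifted bundle in $\mathcal Q^\perp$. The speed is then $\rho_1-\chi'\rho_2$. By (F3) there are $n'/\chi'$ such $E$, modulo $\sigma$ and shift. Adding both cases gives
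$$\operatorname{fl}(\pi_i)=\rho_1\Bigl(\delta Y-\frac{\partial Y}{\partial x_i}\Bigr)-\kappa\rho_2U_i',$$
where $U_i'=U_i$ in the affine case and $U_i'=U_i-nx_i^{n-1}$ in the elliptic case.

**Step 4: conclusion.** Relation (3.3) now reads
$$\rho_1\bigl((a-1)\delta Y-\nabla Y\bigr)=\rho_2\Bigl(\kappa\sum_iU_i'+\kappa V-\chi\,\delta Y\Bigr).$$
In the affine case $\rho_1$ and $\rho_2$ are arbitrary, and we obtain (3.1). In the elliptic case let $\rho$ be one sixth of the exponent sum on $B_3$. By (F4), $\rho_1=1$ and $\kappa\rho_2=1$. Since $Z_{\mathbf p}=Y-\sum_i x_i^n$, we obtain (3.2). □

**Remark.** For an irreducible Dynkin diagram $\Phi$, the same proof with $\Gamma=\langle[1]\rangle$, together with [14, Prop. 6], gives
$$\nabla Z_\Phi=\Bigl(\frac{(a-1)h}2+1\Bigr)\sum_sZ_{\Phi-s},$$
where $s$ runs through the nodes. This is a multivariate form of the recursions of Fomin and Reading [5] and of Reading [21]. With Lemma 2, it determines the M-triangles of $E_7$ and $E_8$ without any decomposition numbers.

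## 4. How to count the periodic decompositions

Put
$$e(z)=\prod_i(1+x_iz),\qquad\lambda(u)=u\,e(1/u).$$
We regard $\lambda$ as a Laurent series in $u^{-1}$. Let $P_p(u)$ be the polynomial part of $\lambda(u)^p$, and define
$$\widetilde F_{\mathbf p}(u,v)=(u-v)^2\prod_j\frac{P_{p_j}(u)-P_{p_j}(v)}{u-v}.$$

**Proposition 4.** *We have $U_i=\partial_v\widetilde F_{\mathbf p}(-x_i,v)\big|_{v=0}$. Moreover,*
$$\frac1u=\sum_{k\ge1}Z_{A_{k-1}}\lambda(u)^{-k},\qquad Z_{A_{k-1}}=\frac1k[z^{k-1}]\,e(z)^k.\tag{4.1}$$

*Proof.* Decompositions of type $A_k$ are minimal factorisations of a long cycle in the symmetric group on $k+1$ letters [11]. These are rooted cacti on $k+1$ vertices [8]. Give each vertex the weight $s$, and each polygon of colour $i$ with $l+1$ vertices the weight $x_i^l$.

Let $z$ be the generating function of all rooted cacti. Let $b_i$ be that of the cacti whose root is fixed by the $i$-th factor. Decomposing at the root gives
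$$z=\frac{b_i}{1-x_ib_i},\qquad z=s\prod_i\frac1{1-x_ib_i}.$$
Hence $z=s\,e(z)$. With $u=1/z$, this says
$$s=\frac1{\lambda(u)},\qquad b_i=\frac1{u+x_i}.$$
Now (4.1) follows by Lagrange inversion.

For $U_i$, we mutate the other factors so that the $i$-th factor comes first. By Lemma 1, the decompositions to be counted then correspond to a choice of $\mathcal Q$, together with a decomposition of $\mathcal Q$ whose first factor $\mathcal B$ lies in $\mathcal Q\cap\tau\mathcal Q$.

A maximal run of $k$ consecutive simples of $\mathcal Q$ generates a category of type $A_k$. The condition on $\mathcal B$ says that it lies in the standard subcategory $A_{k-1}$ at one end, that is, it fixes one given letter. So the run contributes $[s^{k+1}]b_i$.

Consider a tube with $p$ simples, of which $p'$ lie outside $\mathcal Q$. Its total contribution is
$$\Pi_{p,p'}=\frac p{p'}\,[s^p]\,b_i^{p'}=[b_i^{-p'}]\,s^{-p},$$
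where the second equality is a change of variable in a residue. Thus $\Pi_{p,p'}$ is the coefficient of $(u+x_i)^{p'}$ in $P_p(u)$. Consequently
$$\widetilde F_{\mathbf p}(-x_i,v)=\sum_{\mathbf p'}(v+x_i)^{n'}\prod_j\Pi_{p_j,p_j'}.$$
Differentiating at $v=0$ gives $U_i$. □

## 5. The M-triangle for the affine types

Put $F_{\mathbf p}(v,w)=\widetilde F_{\mathbf p}(-v,-w)$. Explicitly,
$$F_{\mathbf p}(v,w)=(v-w)^2\prod_j[z^{p_j-1}]\frac{e(z)^{p_j}}{(1+vz)(1+wz)}.$$
For arbitrary weights, define
$$R_{\mathbf p}=(a-1)\sum_iF_{\mathbf p}(x_i,0)-\sum_{i<k}F_{\mathbf p}(x_i,x_k).\tag{5.1}$$

**Theorem 5.** *In every simply-laced affine type,*
$$Z_{\mathbf p}=\frac1\chi\,R_{\mathbf p}.$$
*In particular, with $e(z)=(1+xyz)(1+z)^m(1+yz)^{-m}$,*
$$\chi\,M^m(x,y)=m\,F_{\mathbf p}(xy,y)-m\,F_{\mathbf p}(xy,1)+m^2F_{\mathbf p}(1,y).$$

*Proof.* For a polynomial $g$, let
$$\langle g\rangle=[u^{-1}]\,g(u)\frac{\lambda'(u)}{\lambda(u)}=\sum_ig(-x_i)-(a-1)g(0).$$
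Applying this functional in both variables gives $R_{\mathbf p}=-\frac12\langle\langle\widetilde F_{\mathbf p}\rangle\rangle$. Hence $R_{\mathbf p}$ is a polynomial in the coefficients of $\lambda$, and so a symmetric function.

Taking polynomial parts, divided differences and residues commutes with translation of $u$. Therefore $R_{\mathbf p}$ is unchanged when $\lambda(u)$ is replaced by
$$\lambda(u+s)=u\prod_i\Bigl(1+\frac{x_i+s}u\Bigr)\cdot\Bigl(1+\frac su\Bigr)^{1-a}.$$
Differentiating at $s=0$, we obtain
$$\nabla R_{\mathbf p}=(a-1)\,\delta R_{\mathbf p}.\tag{5.2}$$

Next, $\delta$ is the derivation with $\delta\lambda=\lambda/u$. It follows that $\delta\langle g\rangle=\langle\delta g\rangle-g'(0)$. By (4.1), it also follows that
$$\delta P_p=p\sum_{k=1}^pZ_{A_{k-1}}P_{p-k}.$$
The term $k=p$ is constant in $u$ and disappears from divided differences. Using Proposition 4 and $\partial_v\widetilde F_{\mathbf p}(0,0)=0$, we get
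$$\delta R_{\mathbf p}=U+\sum_j\sum_{k=1}^{p_j-1}p_j\,Z_{A_{k-1}}R_{\mathbf p-k\mathbf e_j}.\tag{5.3}$$
Both (5.2) and (5.3) hold for all weights.

We now argue by induction on $n$. By the induction hypothesis, the double sum in (5.3) equals $V$; for $n=2$ both are empty. By (3.1) and (5.2), the functions $\chi Z_{\mathbf p}$ and $R_{\mathbf p}$ then have the same image under $\nabla$, for every $a$. Lemma 2 shows that they are equal. The formula for the M-triangle follows from (2.1). □

**Example.** For $\widetilde E_8$ we have $\mathbf p=(2,3,5)$ and $\chi=1/30$. The coefficients of $t,\dots,t^8$ in $Z_{\mathbf p}(1,t)$ are
$$270,\ 5550,\ 32550,\ 75030,\ 75030,\ 32550,\ 5550,\ 270,$$
in agreement with [17].

## 6. The M-triangle for the elliptic types

For elliptic $\mathbf p$, define
$$\Lambda_{\mathbf p}=\frac6{\bar p}\sum_j\sum_{k=1}^{p_j-1}\frac{p_j^2(p_j-k)}k\,Z_{A_{k-1}}\,R_{\mathbf p-k\mathbf e_j}.$$
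By (4.1) and (5.1), this is completely explicit.

**Theorem 6.** *In the four elliptic types,*
$$\delta Z_{\mathbf p}=\Lambda_{\mathbf p},\qquad\nabla Z_{\mathbf p}=(a-1)\Lambda_{\mathbf p}-\delta R_{\mathbf p}.\tag{6.1}$$
*Consequently, for arbitrary $m_1,\dots,m_b$, with $a_i=m_1+\dots+m_i$ and $x_{b+1}=0$,*
$$Z_{\mathbf p}\Bigl[\sum_im_i\cdot x_i\Bigr]=\sum_{i=1}^b\int_{x_{i+1}}^{x_i}\bigl((a_i-1)\Lambda_{\mathbf p}-\delta R_{\mathbf p}\bigr)\Bigl[\sum_{k\le i}m_k\cdot(x_k-s)\Bigr]\,ds.$$
*The M-triangle is the case $(x_1,x_2,x_3)=(xy,1,y)$, $(m_1,m_2,m_3)=(1,m,-m)$.*

*Proof.* The function $\delta Z_{\mathbf p}$ counts finite decompositions whose last factor is generated by one exceptional object $E$. We apply (W) to the slope of $E$. By (F1) and (F2),
$$\delta Z_{\mathbf p}=\frac6{\bar p}\sum_{j,k}p_j\,Z_{A_{k-1}}Z_{\mathbf p-k\mathbf e_j}.$$
Since $\chi(\mathbf p-k\mathbf e_j)=k/(p_j(p_j-k))$, Theorem 5 turns this into $\Lambda_{\mathbf p}$.

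Theorem 5 and (5.3) give $U+V=\delta R_{\mathbf p}$. So the second equation in (6.1) is (3.2). The integral formula follows from Lemma 2 for positive integers $m_i$, and then in general by polynomiality. □

Let $w$ run through the multiset $\{k/p_j: 1\le j\le r,\ 1\le k<p_j\}$, which has $n-2$ elements.

**Corollary 7.** *In the four elliptic types, the weighted number of $m$-divisible non-crossing partitions is*
$$Z_{\mathbf p}[(m+1)\cdot1]=(m+1)\prod_w\frac{m+w}w\cdot\Bigl(\frac{m^2}2\sum_w\frac1{w(m+w)}-1\Bigr).$$

*Proof.* Put $a=m+1$, evaluate everything at $a\cdot1$, and let
$$W=a\prod_j\binom{ap_j-1}{p_j-1}=a\prod_w\frac{m+w}w.$$
By (5.1) we have $R_{\mathbf p}=mW$. Euler's identity and (5.2) then give $\delta R_{\mathbf p}=nW$. Likewise, (6.1) gives $nZ_{\mathbf p}=m\Lambda_{\mathbf p}-nW$.

To evaluate $\Lambda_{\mathbf p}$, we claim that
$$\sum_{k=1}^{p-1}\frac{p-k}k\,Z_{A_{k-1}}\binom{a(p-k)}{p-k}=\binom{ap}p\sum_{k=1}^{p-1}\frac{p-k}{mp+k}.\tag{6.2}$$
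Let $s=z/(1+z)^a$, and put
$$g=\sum_{k\ge1}Z_{A_{k-1}}\frac{s^k}k,\qquad C=\sum_{l\ge0}\binom{al}l s^l.$$
By (4.1) we have $s\,dg/ds=z$, whence $g=a\log(1+z)-mz$. Lagrange inversion gives $[s^p]fC=[z^p]f(1+z)^{ap}$ for every power series $f$. Hence the left-hand side of (6.2) is
$$[s^p]\,g\,s\frac{dC}{ds}=[s^p](pg-z)C=[z^p](1+z)^{ap}\bigl(ap\log(1+z)-(mp+1)z\bigr).$$
This equals $\binom{ap}p\bigl(\sum_{k=1}^p\frac{ap}{mp+k}-p\bigr)$, which proves (6.2). It follows that
$$\Lambda_{\mathbf p}=\frac{6mW}{\bar p}\sum_{j,k}\frac{p_j^2(p_j-k)}{mp_j+k}.$$

With $w=k/p_j$, the summand is $k(p_j-k)/(w(m+w))$. For each value of $w$, the mean of $k(p_j-k)$ over its occurrences is $n\bar p/12$. Indeed, inspection shows that these means all equal $1,2,3,5$ in the four types, respectively. Therefore
$$\Lambda_{\mathbf p}=\frac{nmW}2\sum_w\frac1{w(m+w)},$$
and the claim follows. □

**Remarks.** (1) The leading coefficient in Corollary 7 shows that the weighted number of maximal chains is
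$$\frac{n!}2\cdot\frac{\sum_w w^{-1}}{\prod_w w}.$$
This is the formula of Hertling and Roucairol [9].

(2) Theorem 6 gives the elliptic Narayana numbers, that is, the coefficients of $t^2,\dots,t^{n-2}$ in $Z_{\mathbf p}(1,t)$. The coefficients of $t$ and $t^{n-1}$ vanish, and those of $1$ and $t^n$ are $-1$.

| type | Narayana numbers |
|---|---|
| $D_4^{(1,1)}$ | 64, 144, 64 |
| $E_6^{(1,1)}$ | 315, 1836, 3150, 1836, 315 |
| $E_7^{(1,1)}$ | 600, 4940, 12696, 12696, 4940, 600 |
| $E_8^{(1,1)}$ | 1098, 11970, 43021, 64734, 43021, 11970, 1098 |

## 7. The F = M relation

Let $\mathcal H$ be $\operatorname{coh}\mathbb X$, the module category of an acyclic quiver, or a product of such categories. For $m\ge1$, the complex $\Delta^m(\mathcal H)$ has two kinds of vertices:

- the objects $E[i]$, with $E\in\mathcal H$ exceptional and $0\le i<m$;
- the objects $P[m]$, with $P$ indecomposable projective.

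Its faces are the sets whose direct sum $T$ satisfies $\operatorname{Hom}(T,T[k])=0$ for all $k>0$. By Serre duality, this is the complex of rigid objects of the orbit category $D^b(\mathcal H)/\tau^{-1}[m]$. So it depends only on the derived category.

For Dynkin quivers it is the generalised cluster complex [5, 23, 25]. Write $f_k$ for the number of faces with $k$ vertices, and put
$$h(x_1,x_2)=\sum_kf_k\,x_2^k(x_1-x_2)^{n-k}.$$
In Dynkin type, the $F=M$ identity [24] specialises to
$$h=Z[1\cdot x_1+m\cdot x_2].\tag{7.1}$$

There are no negative simple roots on $\mathbb X$, so (7.1) is the part of $F=M$ which makes sense for us. We define $f_k$ as follows.

- In the affine case, $f_k$ counts the $\sigma$-orbits of faces containing a shifted bundle.
- In the elliptic case, $f_k$ counts the faces whose vertices do not all have the same slope. We count them modulo $\Gamma/\langle\tau^{-1}[m]\rangle$, with weights defined as in Section 2.

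In both cases these are the faces with finite stabiliser, and rule (W) remains valid.

**Theorem 8.** *In the affine types, (7.1) holds. In the elliptic types,*
$$h=\Bigl(Z_{\mathbf p}+\frac1mR_{\mathbf p}\Bigr)[1\cdot x_1+m\cdot x_2]+(x_1-x_2)^n.$$
*In particular, the weighted number of $m$-clusters of elliptic type is*
$$\frac{m^2(m+1)}2\prod_w\frac{m+w}w\sum_w\frac1{w(m+w)}.$$

*Proof.* We first show that the link of a vertex $E[i]$ is $\Delta^m(E^\perp)$. By symmetry, the degree $i$ is irrelevant. If $E$ is a bundle of affine type, choose a quiver for which $E$ is projective; the claim is then clear for the vertex $E[m]$. Otherwise we may take the vertex $E[m-1]$ with $E$ torsion. Put $\mathcal H'=\operatorname{coh}\mathbb X\cap E^\perp$.

A vertex of lower degree is compatible with $E[m-1]$ exactly when it lies in $E^\perp$. Now let $X\neq E$ be an exceptional sheaf with $\operatorname{Ext}^1(E,X)=\operatorname{Ext}^1(X,E)=0$. Let $X'\in E^\perp$ be the cone of $\operatorname{Hom}(E,X)\otimes E\to X$. The long exact sequences show the following.

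- We have $\operatorname{Hom}^*(X',N)=\operatorname{Hom}^*(X,N)$ for all $N\in E^\perp$.
- The map $\operatorname{Hom}(X_1,X_2[k])\to\operatorname{Hom}(X_1',X_2'[k])$ is onto for $k=0$ and bijective for $k>0$.

So $X'$ is exceptional. It lies in $\mathcal H'$, or it is $P[1]$ with $P$ projective in $\mathcal H'$. Moreover, compatibility is preserved.

The inverse map is the universal extension
$$\operatorname{Hom}(X',E[1])^*\otimes E\to X\to X'.$$
We must check that $X$ is a sheaf when $X'=P[1]$. The kernel $N$ of $P\to\operatorname{Hom}(P,E)^*\otimes E$ satisfies $\operatorname{Hom}^*(N,E)=0$ and $\operatorname{Ext}^1(N,\mathcal H')=0$. It is therefore projective in $\operatorname{coh}\mathbb X$, and hence zero. This proves the claim about links. The bijection commutes with $\sigma$ and preserves the ranks of objects.

As in [5], we now count faces with a marked vertex. This shows that $(\partial_1+\partial_2)h$ is the weighted sum of the $h$-polynomials of the vertex links. A product of categories gives a join of complexes. By (7.1) in Dynkin type and by induction for affine links, we obtain
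$$(\partial_1+\partial_2)h=m\,(\delta Z_{\mathbf p})[1\cdot x_1+m\cdot x_2],\qquad h(x_1,0)=0.$$
These conditions determine $h$.

In the affine case, $Z_{\mathbf p}$ satisfies them by (3.1). In the elliptic case, $Z_{\mathbf p}+R_{\mathbf p}/m$ satisfies the differential equation, by (5.2) and (6.1). It equals $-x_1^n$ at $x_2=0$, and adding $(x_1-x_2)^n$ corrects this boundary value. The last assertion follows from $f_n=h(1,1)$ and Corollary 7. □

For $m=1$, the four elliptic cluster numbers are $432$, $9450$, $43820$ and $204630$. This case was computed, in another normalisation, by Kaufman and Greenberg [13].

## References

1. D. Armstrong, *Generalized noncrossing partitions and combinatorics of Coxeter groups*, Mem. Amer. Math. Soc. 202 (2009).
2. B. Baumeister, I. Burban, G. Neaime and C. Schwabe, *Non-crossing partitions for exceptional hereditary curves*, arXiv:2512.01729.
3. B. Baumeister, P. Wegener and S. Yahiatene, *Extended Weyl groups, Hurwitz transitivity and weighted projective lines I, II*, arXiv:1808.05083 and arXiv:2104.07075.
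4. A. Bondal and M. Kapranov, *Representable functors, Serre functors, and mutations*, Math. USSR Izv. 35 (1990).
5. S. Fomin and N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. (2005).
6. W. Geigle and H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273 (1987).
7. W. Geigle and H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).
8. I. P. Goulden and D. M. Jackson, *The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group*, Europ. J. Combin. 13 (1992).
9. C. Hertling and C. Roucairol, *Distinguished bases and Stokes regions for the simple and the simple elliptic singularities*, preprint (2018).
10. K. Igusa and R. Schiffler, *Exceptional sequences and clusters*, J. Algebra 323 (2010).
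11. C. Ingalls and H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009).
12. D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, Cambridge Univ. Press (1988). (General background for Sections 2 and 3.)
13. D. Kaufman and Z. Greenberg, *Cluster modular groups of affine and doubly extended cluster algebras*, preprint (2021).
14. C. Krattenthaler, *The M-triangle of generalised non-crossing partitions for the types $E_7$ and $E_8$*, Sém. Lothar. Combin. 54 (2006).
15. C. Krattenthaler and T. W. Müller, *Decomposition numbers for finite Coxeter groups and generalised non-crossing partitions*, Trans. Amer. Math. Soc. 362 (2010).
16. H. Lenzing and H. Meltzer, *The automorphism group of the derived category for a weighted projective line*, Comm. Algebra 28 (2000).
17. J. McCammond, *The structure of Euclidean Artin groups*, in: Geometric and Cohomological Group Theory, London Math. Soc. Lecture Note Ser. 444.
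18. H. Meltzer, *Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines*, Mem. Amer. Math. Soc. 171 (2004).
19. J. Mingo and A. Nica, *Annular noncrossing permutations and partitions, and second-order asymptotics for random matrices*, Int. Math. Res. Not. (2004).
20. T. Otani, Y. Shiraishi and A. Takahashi, *The number of full exceptional collections modulo spherical twists for extended Dynkin quivers*, preprint (2023).
21. N. Reading, *Chains in the noncrossing partition lattice*, SIAM J. Discrete Math. 22 (2008).
22. A. Takahashi and H. Zhang, *The number of full exceptional collections modulo spherical twists for elliptic orbifolds*, preprint.
23. H. Thomas, *Defining an m-cluster category*, J. Algebra 318 (2007).
24. E. Tzanaki, *Faces of generalized cluster complexes and noncrossing partitions*, SIAM J. Discrete Math. 22 (2008).
25. B. Zhu, *Generalized cluster complexes via quiver representations*, J. Algebraic Combin. 27 (2008).
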